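\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Weighted geodesics and strict hot spots for symmetric log-concave measures in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
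\maketitle

\begin{abstract}
We prove the strict hot spots property for odd second eigenfunctions of all centrally symmetric log-concave measures in the plane. No smoothness of the density or of its support is assumed. Oddness is automatic when the eigenvalue is simple or the potential is uniformly convex on some disk, and it cannot be dropped in general. The same conclusion holds for the lowest eigenfunction that is odd across a line of symmetry. As a consequence, the hot spots conjecture for conditioned Brownian motion holds on every centrally symmetric bounded convex planar domain: the ratio of a second Dirichlet eigenfunction to the first attains its extrema only on the boundary, even in the presence of an even convex potential. The proof compares the eigenfunction with the cosine of the distance to a weighted geodesic, and rests on the log-concavity of the weighted distance to the boundary.
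\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Om\subset\R^2$ be a convex domain, possibly unbounded, and let $V:\Om\to\R$ be convex with $e^{-V}\in L^1(\Om)$. We call $\dd\m=e^{-V}\dd x$ a \emph{log-concave measure} on $\Om$. We consider real-valued eigenfunctions of the operator
\[
L=\Delta-\nabla V\cdot\nabla
\]
with its natural Neumann condition. Let $H^1(\m)$ be the space of $f\in H^1_{\rm loc}(\Om)$ with $f,|\nabla f|\in L^2(\m)$. An eigenfunction with eigenvalue $\mu$ is a nonzero $u\in H^1(\m)$ such that
\begin{equation}\label{eq:weak}
\int_\Om\nabla u\cdot\nabla f\dd\m=\mu\int_\Om uf\dd\m,\qquad f\in H^1(\m).
\end{equation}
The spectral gap is
\begin{equation}\label{eq:gap}
\mu_2(\m)=\inf\left\{\frac{\int_\Om|\nabla f|^2\dd\m}{\int_\Om f^2\dd\m}:\ 0\ne f\in H^1(\m),\ \int_\Om f\dd\m=0\right\}.
\end{equation}
The minimizers are the \emph{second eigenfunctions}. Together with $0$ they form a space $E_2(\m)$. For $V=0$ and bounded $\Om$ this is the usual Neumann problem.

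Rauch's hot spots conjecture predicts that a second Neumann eigenfunction has no global extremum in the interior; see \cite{BB}. It fails on planar domains with holes \cite{BW} and on convex domains in high dimensions \cite{dDP}. For symmetric convex planar domains, positive results were obtained by Jerison and Nadirashvili \cite{JN} and by Pascu \cite{Pascu}. Recently, OpenAI \cite{OpenAI} proved the conjecture for smooth simply connected planar domains, and the result was extended to Lipschitz domains in \cite{Ban,DJYZ}. By a different method, Deng, Jiang and Yang \cite{DJY} showed that on a convex planar domain the maximum modulus is attained only on the boundary. On centrally symmetric domains their theorem covers both extrema.

All these planar results concern the Laplacian without a weight. There are two reasons to ask the same question for log-concave measures. First, the counterexample of de Dios Pont \cite{dDP} is built on an extension of the conjecture to this class, which contains the marginals of convex bodies of every dimension. Second, if $\varphi_1,\varphi_2$ are the first two Dirichlet eigenfunctions of a convex domain, then $\varphi_2/\varphi_1$ is a second eigenfunction of the log-concave measure $\varphi_1^2\dd x$. The associated diffusion is Brownian motion conditioned to remain in the domain forever. Ba\~nuelos and M\'endez-Hern\'andez \cite{BMH} raised the hot spots problem for this process and solved it for planar domains that are symmetric and convex with respect to both coordinate axes. Their question is a strengthening of Payne's nodal conjecture, which is known for convex domains \cite{Melas,Ale,Sun}.

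The existing planar arguments do not carry over. The method of \cite{OpenAI} uses that both components of $\nabla u$ solve the same scalar equation, whereas a weight couples them through $D^2V$. The method of \cite{DJY} uses an explicit one-dimensional solution and numerical bounds for Bessel zeros, and neither is available for a general weight.

In this paper we prove the hot spots property for all symmetric log-concave weights. Let $\sigma$ be the reflection of $\R^2$ in a point or in a line. We say that $\m$ is \emph{$\sigma$-invariant} if $\sigma\Om=\Om$ and $V\circ\sigma=V$. A \emph{lowest $\sigma$-odd eigenfunction} is a minimizer of the Rayleigh quotient in \eqref{eq:gap} among nonzero $f\in H^1(\m)$ with $f\circ\sigma=-f$. It satisfies \eqref{eq:weak}, since for even test functions both sides vanish.

\begin{theorem}\label{thm:main}
Let $\m$ be a $\sigma$-invariant log-concave measure on a convex domain $\Om\subset\R^2$, and let $u$ be a lowest $\sigma$-odd eigenfunction. Then
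\begin{equation}\label{eq:main}
\inf_\Om u<u(x)<\sup_\Om u\qquad\text{for every }x\in\Om.
\end{equation}
\end{theorem}

A bounded eigenfunction is Lipschitz (Lemma \ref{lem:bochner}). Thus, when $u$ and $\Om$ are bounded, \eqref{eq:main} says that the maximum and minimum over $\cl\Om$ are attained only on $\partial\Om$. For central symmetry, the lowest odd eigenfunctions are second eigenfunctions, and we obtain the following theorem.

\begin{theorem}\label{thm:central}
Let $\m$ be a centrally symmetric log-concave measure on a convex domain $\Om\subset\R^2$, and suppose that $E_2(\m)\ne\{0\}$. Then $\m$ has an odd second eigenfunction, and every odd second eigenfunction satisfies \eqref{eq:main}.

Suppose in addition that $\dim E_2(\m)=1$, or that $V-\frac c2|x|^2$ is convex on some disk in $\Om$ for some $c>0$. Then every second eigenfunction is odd and satisfies \eqref{eq:main}.
\end{theorem}

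Example \ref{ex:hydrogen} shows that the restriction to odd eigenfunctions cannot be removed from the first part. Our main application is the centrally symmetric case of the problem of Ba\~nuelos and M\'endez-Hern\'andez. To our knowledge it is new already for $W=0$.

\begin{corollary}\label{cor:conditioned}
Let $\Om\subset\R^2$ be a bounded convex domain with $\Om=-\Om$, and let $W\in C(\cl\Om)$ be even and convex. Let $\varphi_1>0$ be the first Dirichlet eigenfunction of $-\Delta+W$ on $\Om$, and let $\varphi_2$ be any second one. Then $\varphi_2/\varphi_1$ extends to a Lipschitz function on $\cl\Om$ whose maximum and minimum are attained only on $\partial\Om$.

The same holds if $\Om$ and the convex function $W$ are instead symmetric across a line, and $\varphi_2$ is a lowest Dirichlet eigenfunction that is odd across that line.
\end{corollary}

Theorem \ref{thm:main} also locates the hot spots of flat symmetric convex bodies in every dimension.

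\begin{corollary}\label{cor:flat}
Let $K\subset\R^2\times\R^d$ be a bounded convex domain with $K=-K$, and let $\Om$ be its projection to $\R^2$. For $\eps>0$ set $K_\eps=\{(x,\eps y):(x,y)\in K\}$. Let $u_\eps$ be an odd second Neumann eigenfunction of $K_\eps$, and let $(x_\eps,\eps y_\eps)$ be a point where it attains its maximum or minimum over $\cl{K_\eps}$. Then $\dist(x_\eps,\partial\Om)\to0$ as $\eps\to0$.
\end{corollary}

We do not settle the problem for conditioned Brownian motion on convex planar domains without symmetry, nor the Neumann problem for convex domains in $\R^3$. Remark \ref{rem:limits} explains where symmetry and planarity enter.

The proof of Theorem \ref{thm:main} has three steps. Suppose that the eigenvalue is $1$ and that $u(p)=\sup|u|=1$ at an interior point $p$.

First, we prove the estimate $|\nabla u|^2+u^2\le1$, in the tradition of \cite{LY,ZY}, for arbitrary log-concave measures, and we analyze its equality case. This gives $u(x)\ge\cos|x-p|$ for $|x-p|\le\pi$, as well as $|p-\sigma p|>\pi$.

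Second, we join $p$ to the boundary by a curve $\Gamma$ that minimizes $\int e^{-V}\dd s$. A weighted form of the Heintze--Karcher comparison \cite{HK,Morgan} shows that $\phi=\cos\dist(\cdot,\Gamma)$ is a subsolution wherever the first step does not already give $u\ge\phi$. For $V=0$ the curve is a segment, and this is the comparison function of \cite{DJY}. The key new point is that $\Gamma$, however much it bends, never approaches its reflection:
\[
\dist(\Gamma,\sigma\Gamma)\ge|p-\sigma p|.
\]
This follows from the log-concavity of the weighted distance to the boundary, which we prove by the envelope method of \cite{ALL}. Descent curves of such a function move away from its superlevel sets, as in \cite{MP}.

Third, the separation shows that $(\phi-u)^+$ and its reflection have disjoint supports. Their difference is an odd competitor, and minimality forces $u\ge\phi$. Hence $u=1$ along $\Gamma$, which contradicts the analysis of the equality case. No numerical estimate is needed.

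Section \ref{sec:gradient} treats the smooth approximation and the gradient estimate. Section \ref{sec:geodesic} constructs the comparison function. Section \ref{sec:proofs} contains the proofs of the main results.

\section{Smooth approximation and gradient estimates}\label{sec:gradient}

In this section $\m$ is a log-concave measure on a convex domain $\Om\subset\R^n$, in any dimension. Since $V$ is locally Lipschitz, every eigenfunction belongs to $W^{2,q}_{\rm loc}(\Om)$ for all $q<\infty$, and hence to $C^{1,\alpha}_{\rm loc}(\Om)$. We use two standard facts.
\begin{itemize}
\item \emph{Strong maximum principle} \cite[Theorem 8.18]{GT}. Let $w\ge0$ be a continuous weak supersolution of $Lw+b\cdot\nabla w=0$, with $b$ bounded. If $w$ vanishes at an interior point, then it vanishes near that point.
\item \emph{Unique continuation} \cite[Section 17.2]{Hor}. A solution of $Lw+\mu w=0$ in $\Om$ that vanishes on a nonempty open set vanishes identically.
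\end{itemize}

\subsection{The Bochner inequality}

Choose an increasing sequence of smooth bounded convex domains $\Om_k\Subset\Om$ with union $\Om$. Let $V_k$ be a mollification of $V$ by a radial kernel, at a scale tending to zero, such that $V_k$ is smooth and convex near $\cl{\Om_k}$ and $|V_k-V|\le1/k$ on $\cl{\Om_k}$. If $\m$ is $\sigma$-invariant, we choose $\Om_k$ invariant; then $V_k$ is invariant as well. Set
\begin{equation}\label{eq:approx}
\dd\m_k=\ind_{\Om_k}e^{-V_k}\dd x,\qquad L_k=\Delta-\nabla V_k\cdot\nabla.
\end{equation}
The densities $\mathrm d\m_k/\mathrm d\m$ are bounded by $e$ and tend to $1$ locally uniformly in $\Om$. The outward unit normal of $\Om_k$ is denoted by $\nu$.

\begin{lemma}\label{lem:bochner}
Let $u$ be an eigenfunction with eigenvalue $\mu>0$.
\begin{enumerate}
\item We have $|D^2u|\in L^2(\m)$. If $V-\frac c2|x|^2$ is convex on a ball $B\subset\Om$, where $c\ge0$, then
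\begin{equation}\label{eq:bochner1}
\int_\Om|D^2u|^2\dd\m+c\int_B|\nabla u|^2\dd\m\le\mu\int_\Om|\nabla u|^2\dd\m.
\end{equation}
\item If $u$ is bounded, then it is Lipschitz, and every bounded nonnegative $\eta\in H^1(\m)$ satisfies
\begin{equation}\label{eq:bochner2}
\int_\Om\eta|D^2u|^2\dd\m+\int_\Om D^2u(\nabla u,\nabla\eta)\dd\m\le\mu\int_\Om\eta|\nabla u|^2\dd\m.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_k$ solve
\[
\mu f_k-L_kf_k=2\mu u\quad\text{in }\Om_k,\qquad\partial_\nu f_k=0\quad\text{on }\partial\Om_k.
\]
Schauder theory gives $f_k\in C^3(\cl{\Om_k})$. With $\langle f,g\rangle_k=\int(\nabla f\cdot\nabla g+\mu fg)\dd\m_k$, the equation reads
\begin{equation}\label{eq:resolvent}
\langle f_k,g\rangle_k=2\mu\int ug\dd\m_k,\qquad g\in H^1(\Om_k).
\end{equation}
Hence $\|f_k\|_k$ is bounded. Every weak limit in $H^1_{\rm loc}(\Om)$ of a subsequence belongs to $H^1(\m)$ and satisfies the analogue of \eqref{eq:resolvent} for $\m$. That problem has the unique solution $u$. Expanding the square and using \eqref{eq:resolvent}, we obtain
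\begin{equation}\label{eq:strong}
\|f_k-u\|_k^2=2\mu\int uf_k\dd\m_k-4\mu\int u^2\dd\m_k+\|u\|_k^2\longrightarrow0.
\end{equation}

Bochner's identity for $L_k$ is
\[
\tfrac12L_k|\nabla f_k|^2=|D^2f_k|^2+D^2V_k(\nabla f_k,\nabla f_k)+\nabla f_k\cdot\nabla L_kf_k.
\]
The Neumann condition and the convexity of $\Om_k$ give $\partial_\nu|\nabla f_k|^2\le0$. Multiplying by a bounded nonnegative $\eta\in H^1(\m)$ and integrating by parts, we find
\begin{multline}\label{eq:bochnerk}
\int\eta\bigl(|D^2f_k|^2+D^2V_k(\nabla f_k,\nabla f_k)\bigr)\dd\m_k+\int D^2f_k(\nabla f_k,\nabla\eta)\dd\m_k\\
\le\mu\int\eta\,\nabla f_k\cdot(2\nabla u-\nabla f_k)\dd\m_k.
\end{multline}
By \eqref{eq:strong}, the right-hand side tends to $\mu\int\eta|\nabla u|^2\dd\m$. Take $\eta=1$. On each compact subset of $B$ we have $D^2V_k\ge cI$ for large $k$, so weak lower semicontinuity gives \eqref{eq:bochner1}.

Suppose now that $|u|\le M$. Let $P^k_t$ be the Neumann semigroup of $L_k$. For $F\in C_c^\infty(\Om_k)$ and $w=P_t^kF$, the function $w^2+2t|\nabla w|^2$ is a subsolution of $\partial_t-L_k$ with nonpositive outward normal derivative. Thus $|\nabla P_t^kF|\le(2t)^{-1/2}\|F\|_\infty$, and by approximation this holds for every bounded $F$. Since $f_k=2\mu\int_0^\infty e^{-\mu t}P^k_tu\dd t$, we get $|\nabla f_k|\le M\sqrt{2\pi\mu}$. Therefore $u$ is Lipschitz. Moreover, the fields $(\mathrm d\m_k/\mathrm d\m)D^2f_k\nabla f_k$ are bounded in $L^2(\m)$ and converge weakly to $D^2u\nabla u$. Passing to the limit in \eqref{eq:bochnerk} proves \eqref{eq:bochner2}.
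\end{proof}

\subsection{The gradient estimate and its equality case}

Dilations preserve log-concavity, so we may normalize the eigenvalue to be $1$.

\begin{proposition}\label{prop:gradient}
Let $u$ be an eigenfunction with eigenvalue $1$ and $|u|\le1$. Then
\begin{equation}\label{eq:gradient}
|\nabla u|^2+u^2\le1\qquad\text{in }\Om,
\end{equation}
and $\theta=\arccos u$ is $1$-Lipschitz. In particular, if $u(p)=1$, then
\begin{equation}\label{eq:barrier}
u(x)\ge\cos\bigl(\min\{|x-p|,\pi\}\bigr)\qquad(x\in\cl\Om).
\end{equation}
\end{proposition}

\begin{proof}
For $a\ge1$ put $P_a=|\nabla u|^2+au^2$. By Lemma \ref{lem:bochner}, $P_a$ is bounded and belongs to $H^1(\m)$. Combining \eqref{eq:bochner2} with \eqref{eq:weak} for $f=u\eta$ gives
\begin{equation}\label{eq:P}
-\int\nabla P_a\cdot\nabla\eta\dd\m\ge2\int\eta\bigl(|D^2u|^2+(a-1)|\nabla u|^2-au^2\bigr)\dd\m
\end{equation}
for every bounded nonnegative $\eta\in H^1(\m)$. Since $D^2u\nabla u=\frac12\nabla P_a-au\nabla u$, almost everywhere on $\{\nabla u\ne0\}$ we have
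\begin{equation}\label{eq:hessian}
|D^2u|^2\ge\frac{|D^2u\nabla u|^2}{|\nabla u|^2}\ge a^2u^2-a\frac{|\nabla P_a|}{|\nabla u|}.
\end{equation}

Fix $a>1$ and $\eps>0$, and set $w=(P_a-a-\eps)^+$. On $\{w>0\}$ we have $|\nabla u|^2>\eps$. Take $\eta=w^j$ with $j\ge2$, and put $c=2(a-1)\eps$ and $C=2a/\sqrt\eps$. Then \eqref{eq:P} and \eqref{eq:hessian} give
\begin{align*}
j\int w^{j-1}|\nabla w|^2\dd\m+c\int w^j\dd\m&\le C\int w^j|\nabla w|\dd\m\\
&\le\frac c2\int w^j\dd\m+\frac{C^2\|w\|_\infty}{2c}\int w^{j-1}|\nabla w|^2\dd\m.
\end{align*}
For large $j$ this forces $w=0$. Letting $\eps\to0$ and $a\to1$ proves \eqref{eq:gradient}.

It follows that $\arccos(u/(1+\eps))$ has gradient of length at most $1$. It is therefore $1$-Lipschitz on the convex set $\Om$. Letting $\eps\to0$ gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:equality}
Let $u$ be as in Proposition \ref{prop:gradient}. Suppose that $|u|=1$ at some point of $\Om$, and that equality holds in \eqref{eq:gradient} at some point where $|u|<1$. Then there is a hyperplane $\ell$ meeting $\Om$ such that $u\equiv1$ or $u\equiv-1$ on $\ell\cap\Om$.
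\end{lemma}

\begin{proof}
Let $O$ be the component of $\{|u|<1\}$ containing the point of equality. Near a point of $O$ where $P_1=1$, the gradient of $u$ is bounded away from zero. By \eqref{eq:P} and \eqref{eq:hessian} with $a=1$, the nonnegative function $w=1-P_1$ satisfies $Lw\le C|\nabla w|$ weakly there. By the strong maximum principle, $w$ vanishes near that point. Since $O$ is connected, $P_1\equiv1$ on $O$.

Now \eqref{eq:P} gives $|D^2u|^2\le u^2$ almost everywhere in $O$, while $D^2u\nabla u=-u\nabla u$. Since $|\nabla\theta|=1$ in $O$, these relations force $D^2u=-u\,\nabla\theta\otimes\nabla\theta$. Differentiating $u=\cos\theta$ twice, we conclude that $D^2\theta=0$. Hence $\theta=e\cdot x+b$ on $O$, for a unit vector $e$ and a constant $b$.

The set $O$ is open and relatively closed in the convex set $\{x\in\Om:0<e\cdot x+b<\pi\}$, so it equals this set. Since $O\ne\Om$, one of the two bounding hyperplanes meets $\Om$. On it $u\equiv1$ or $u\equiv-1$ by continuity.
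\end{proof}

\section{Weighted geodesics and the comparison function}\label{sec:geodesic}

From now on $\Om\subset\R^2$ and $\m$ is $\sigma$-invariant. After a translation, $\sigma$ is a linear orthogonal involution.

\subsection{Concavity of the weighted distance to the boundary}

In this subsection we fix $k$ and write $h=e^{-V_k}$. Define
\[
\delta(x)=\inf_\gamma\int_\gamma h\dd s\qquad(x\in\cl{\Om_k}),
\]
where $\gamma$ ranges over the Lipschitz curves in $\cl{\Om_k}$ that join $x$ to $\partial\Om_k$. Then $\delta\circ\sigma=\delta$, and for $x,y\in\Om_k$,
\begin{equation}\label{eq:delta}
|\delta(x)-\delta(y)|\le\int_{[x,y]}h\dd s,\qquad0<\delta(x)\le\|h\|_\infty\dist(x,\partial\Om_k).
\end{equation}

\begin{lemma}\label{lem:concave}
The function $\log\delta$ is concave in $\Om_k$.
\end{lemma}

\begin{proof}
Let $w=\log\delta$, with $w=-\infty$ on $\partial\Om_k$, and let $w^*$ be its concave envelope. The function $w$ is upper semicontinuous on $\cl{\Om_k}$. By Carath\'eodory's theorem, for each $x\in\Om_k$ there are at most three points $x_i\in\Om_k$ and weights $t_i>0$ such that
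\[
\sum t_i=1,\qquad x=\sum t_ix_i,\qquad w^*(x)=\sum t_iw(x_i).
\]
Suppose that $w^*$ is differentiable at $x$, with gradient $\xi$. The affine function $y\mapsto w^*(x)+\xi\cdot(y-x)$ lies above $w$ and agrees with it at each $x_i$. Thus, for $t>0$,
\[
\delta(x_i)-t|\xi|h(x_i)+o(t)\le\delta(x_i-t\xi)\le\delta(x_i)e^{-t|\xi|^2},
\]
where the first inequality comes from \eqref{eq:delta}. It follows that $\delta(x_i)|\xi|\le h(x_i)$. Taking the weighted geometric mean and using the log-concavity of $h$, we obtain
\[
e^{w^*(x)}|\xi|\le\prod h(x_i)^{t_i}\le h(x).
\]
Hence the locally Lipschitz function $\delta^*=e^{w^*}$ satisfies $|\nabla\delta^*|\le h$ almost everywhere.

The function $\log\dist(\cdot,\partial\Om_k)$ is concave, so \eqref{eq:delta} gives $\delta^*\le\|h\|_\infty\dist(\cdot,\partial\Om_k)$. In particular $\delta^*$ tends to zero at the boundary. Since $h$ is continuous, we conclude that $\delta^*(x)\le\int_\gamma h\dd s$ for every curve $\gamma$ from $x$ to $\partial\Om_k$. Therefore $\delta^*\le\delta$, and $w^*=w$.
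\end{proof}

Fix $p\in\Om_k$. The infimum defining $\delta(p)$ is attained by a geodesic $\gamma:[0,l]\to\cl{\Om_k}$ of the smooth metric $h^2|\mathrm dx|^2$. It starts at $p$, stays in $\Om_k$ until its endpoint, and meets $\partial\Om_k$ orthogonally. We parametrize it by Euclidean arc length and write $T=\gamma'$. The Euler--Lagrange equation $(hT)'=\nabla h$ becomes
\begin{equation}\label{eq:geodesic}
T'=-(\nabla V_k\cdot N)N,
\end{equation}
where $N$ is either unit normal to $\gamma$. We denote the image of $\gamma$ by $\Gamma_k$.

\begin{lemma}\label{lem:separation}
We have $\dist(\Gamma_k,\sigma\Gamma_k)\ge|p-\sigma p|$.
\end{lemma}

\begin{proof}
By minimality, $\delta(\gamma(s))=\int_s^lh(\gamma(t))\dd t$, which decreases in $s$. We claim that, for $0\le s<l$ and $y\in\Om_k$,
\begin{equation}\label{eq:away}
\delta(y)\ge\delta(\gamma(s))\quad\Longrightarrow\quad(\gamma(s)-y)\cdot T(s)\ge0.
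\end{equation}
Put $x=\gamma(s)$ and $v=y-x$, and fix $0<r<l-s$. For small $\eps>0$, the curve
\[
t\mapsto\gamma(s+t)+\eps(1-t/r)^+v,\qquad0\le t\le l-s,
\]
joins $x+\eps v$ to $\partial\Om_k$ within $\cl{\Om_k}$. The first variation formula gives
\[
\delta(x+\eps v)\le\delta(x)-\eps h(x)\,v\cdot T(s)+O(\eps^2).
\]
On the other hand, $\delta(x+\eps v)\ge\delta(x)$ by Lemma \ref{lem:concave}. Hence $v\cdot T(s)\le0$, which is \eqref{eq:away}.

We first apply \eqref{eq:away} with $y=\sigma\gamma(s)$. Since $\sigma$ is an orthogonal involution,
\[
\frac{\mathrm d}{\mathrm ds}|\gamma(s)-\sigma\gamma(s)|^2=4\bigl(\gamma(s)-\sigma\gamma(s)\bigr)\cdot T(s)\ge0.
\]
Next, for $t\ge s$ we have $\delta(\sigma\gamma(s))\ge\delta(\gamma(t))$. By \eqref{eq:away}, the function $t\mapsto|\gamma(t)-\sigma\gamma(s)|$ is nondecreasing on $[s,l]$. Consequently,
\[
|\gamma(t)-\sigma\gamma(s)|\ge|\gamma(s)-\sigma\gamma(s)|\ge|p-\sigma p|\qquad(s\le t).
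\]
The case $t\le s$ follows by applying $\sigma$.
\end{proof}

\subsection{The comparison function}

Given a closed set $\Gamma\subset\R^2$ containing $p$, define
\begin{equation}\label{eq:phi}
\rho=\dist(\cdot,\Gamma),\qquad\phi=\cos\bigl(\min\{\rho,\pi\}\bigr),\qquad A=\bigl\{x\in\R^2:\rho(x)<\min\{|x-p|,\pi\}\bigr\}.
\end{equation}
The set $A$ is open. Each function $x\mapsto\cos(\min\{|x-y|,\pi\})$ is $C^{1,1}$, with Hessian at least $-I$, and $\phi$ is the maximum of these functions over $y\in\Gamma$. Therefore
\begin{equation}\label{eq:semiconvex}
\phi+\tfrac12|x|^2\quad\text{is convex on }\R^2.
\end{equation}
We write $\rho_k,\phi_k,A_k$ for these objects when $\Gamma=\Gamma_k$.

\begin{lemma}\label{lem:subsolution}
If $\eta\ge0$ is Lipschitz on $\cl\Om$ and vanishes on $\cl\Om\setminus A_k$, then
\begin{equation}\label{eq:subk}
\int(\nabla\phi_k\cdot\nabla\eta-\phi_k\eta)\dd\m_k\le0.
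\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:semiconvex} and Alexandrov's theorem \cite{EG}, the function $\phi_k$ has a second-order Taylor expansion almost everywhere. Moreover, its distributional Laplacian is a measure that dominates the pointwise Laplacian.

Let $x\in(A_k\cap\Om_k)\setminus\Gamma_k$ be a point with such an expansion. Then $\rho_k=\arccos\phi_k$ near $x$, so $\rho_k$ has one too. Let $y=\gamma(s)$ be a point of $\Gamma_k$ nearest to $x$. We have $s\ne0$ because $x\in A_k$. We also have $s\ne l$. Indeed, $s=l$ would give $(x-y)\cdot T(l)\ge0$, whereas $T(l)=\nu(y)$ and $\Om_k$ is convex. Hence $x=y+rN$, where $r=\rho_k(x)$ and $N$ is a unit normal to $\gamma$ at $y$, and $\nabla\rho_k(x)=N$.

The triangle inequality gives $\rho_k(x+tN)\le r+t$ for $|t|<r$. By \eqref{eq:geodesic}, with $T=T(s)$,
\[
\rho_k(x+tT)\le|x+tT-\gamma(s+t)|=r+\tfrac12t^2\,\nabla V_k(y)\cdot N+O(|t|^3).
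\]
Since $T$ and $N$ span the plane, $\Delta\rho_k(x)\le\nabla V_k(y)\cdot N$. The convexity of $V_k$ now gives
\begin{equation}\label{eq:Lrho}
L_k\rho_k(x)\le\bigl(\nabla V_k(y)-\nabla V_k(y+rN)\bigr)\cdot N\le0.
\end{equation}
Therefore, in the pointwise sense,
\begin{equation}\label{eq:Lphi}
L_k\phi_k=-\cos\rho_k-\sin\rho_k\,L_k\rho_k\ge-\phi_k\qquad\text{almost everywhere in }A_k\cap\Om_k.
\end{equation}

It remains to treat the boundary. Put $\chi_\eps=(1-\dist(\cdot,\Om_k)/\eps)^+$, with $\eps$ so small that its support lies in $\Om$ and $V_k$ is smooth near that support. The pointwise values of $L_k\phi_k$ are bounded below there, by \eqref{eq:semiconvex}. Testing with $\eta\chi_\eps$ and using \eqref{eq:Lphi}, we obtain
\[
\int\nabla\phi_k\cdot\nabla(\eta\chi_\eps)\,e^{-V_k}\dd x\le\int\phi_k\eta\dd\m_k+O(\eps).
\]
For $x\notin\cl{\Om_k}$, let $\bar x$ be its projection onto $\cl{\Om_k}$, and let $y\in\Gamma_k$ be a point nearest to $x$. Convexity gives $(x-y)\cdot(x-\bar x)\ge0$. Where they exist, $\nabla\phi_k(x)$ and $\nabla\chi_\eps(x)$ are nonpositive multiples of $x-y$ and $x-\bar x$, respectively. Hence $\nabla\phi_k\cdot\nabla\chi_\eps\ge0$ almost everywhere. Discarding this term and letting $\eps\to0$ proves \eqref{eq:subk}.
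\end{proof}

We now remove the smoothness assumptions.

\begin{proposition}\label{prop:comparison}
For every $p\in\Om$ there is a closed set $\Gamma\subset\cl\Om$ containing $p$ with the following properties, in the notation \eqref{eq:phi}.
\begin{enumerate}
\item The set $\Gamma$ contains a point of $\Om\setminus\{p\}$.
\item We have $\dist(\Gamma,\sigma\Gamma)\ge|p-\sigma p|$.
\item If $\eta\ge0$ is bounded and Lipschitz on $\cl\Om$ and vanishes on $\cl\Om\setminus A$, then
\begin{equation}\label{eq:sub}
\int_\Om(\nabla\phi\cdot\nabla\eta-\phi\eta)\dd\m\le0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For large $k$ we have $p\in\Om_k$, so $\Gamma_k$ is defined. The functions $\rho_k$ are $1$-Lipschitz and vanish at $p$. Along a subsequence they converge locally uniformly to $\rho=\dist(\cdot,\Gamma)$, where $\Gamma$ is the set of limits of sequences $y_k\in\Gamma_k$. Choose $r_0>0$ with $\cl{B(p,r_0)}\subset\Om$. For large $k$, the curve $\Gamma_k$ meets $\partial B(p,r_0)$, and hence so does $\Gamma$. This proves the first property. The second follows from Lemma \ref{lem:separation}.

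By \eqref{eq:semiconvex}, the locally uniform convergence $\phi_k\to\phi$ implies $\nabla\phi_k\to\nabla\phi$ almost everywhere, and these gradients have length at most $1$. Given $\eta$ as in the third property, set
\[
\eta_j=(\eta-1/j)^+\min\bigl\{1,(j-|x|)^+\bigr\}.
\]
The support of $\eta_j$ is a compact subset of $\cl\Om\cap A$, so it lies in $A_k$ for all large $k$. Apply \eqref{eq:subk} to $\eta_j$ and let $k\to\infty$. Dominated convergence gives \eqref{eq:sub} for $\eta_j$. Since $\eta_j\to\eta$ in $H^1(\m)$, the proof is complete.
\end{proof}

\section{Propagation of the maximum and the main results}\label{sec:proofs}

\subsection{Strictness of the gradient estimate}

Suppose that a lowest $\sigma$-odd eigenfunction exists and has eigenvalue $1$. Write
\[
Q(f)=\int_\Om\bigl(|\nabla f|^2-f^2\bigr)\dd\m.
\]
Then $Q\ge0$ on $\sigma$-odd functions, and every such function with $Q(f)\le0$ satisfies \eqref{eq:weak} with $\mu=1$. We use this in the following form.

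\begin{lemma}\label{lem:odd}
Let $z\in H^1(\m)$ be continuous and nonnegative, with $z\cdot(z\circ\sigma)=0$ and $Q(z)\le0$. Suppose that there is a point $x\in\Om$ such that $z(x)=0$ and $z$ vanishes near $\sigma x$. Then $z\equiv0$.
\end{lemma}

\begin{proof}
The odd function $f=z-z\circ\sigma$ satisfies $Q(f)=2Q(z)\le0$, so $Lf+f=0$. Near $x$ we have $f=z\ge0$ and $Lf\le0$, and $f(x)=0$. By the strong maximum principle, $f$ vanishes near $x$. By unique continuation, $f\equiv0$. Hence $z=f^+\equiv0$.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $u$ be a lowest $\sigma$-odd eigenfunction with eigenvalue $1$. Suppose that $|u|\le1$ and that $u(p)=1$ for some $p\in\Om$. Then
\begin{equation}\label{eq:strict}
|\nabla u|^2+u^2<1\quad\text{on }\{|u|<1\},\qquad\text{and}\qquad|p-\sigma p|>\pi.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the first inequality fails. By Lemma \ref{lem:equality} and oddness, there is a line $\ell$ meeting $\Om$ such that $u=1$ on $\ell\cap\Om$ and $u=-1$ on $\sigma\ell\cap\Om$. These two sets are disjoint. Let $\Om_+$ be the component of $\Om\setminus\ell$ that does not contain $\sigma\ell\cap\Om$. The connected set $\Om_+\cup(\ell\cap\Om)$ misses $\sigma\ell$, so it lies on the same side of $\sigma\ell$ as $\ell\cap\Om$. The set $\sigma\Om_+$ lies on the other side. Thus $\Om_+\cap\sigma\Om_+=\emptyset$.

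The function $(1-u)\ind_{\Om_+}$ is bounded and Lipschitz. Using it in \eqref{eq:weak} gives
\[
-\int_{\Om_+}|\nabla u|^2\dd\m=\int_{\Om_+}u(1-u)\dd\m.
\]
If $u\ge0$ in $\Om_+$, this would force $u\equiv1$ there, which contradicts the equation. Hence $z=u^-\ind_{\Om_+}$, where $u^-=\max\{-u,0\}$, is not identically zero. It is bounded and Lipschitz, and $Q(z)=0$ by \eqref{eq:weak}. Also $z\cdot(z\circ\sigma)=0$, and $z$ vanishes near $\ell\cap\Om$ and near $\sigma\ell\cap\Om$. This contradicts Lemma \ref{lem:odd}.

Next, $\theta(p)=0$ and $\theta(\sigma p)=\pi$, so $|p-\sigma p|\ge\pi$ by Proposition \ref{prop:gradient}. If equality held, then $\theta$ would have slope $1$ along the segment $[p,\sigma p]$. At its midpoint we would have $u=0$ and $|\nabla u|=1$, contrary to the first inequality.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
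The eigenvalue is positive because $u$ is not constant, and $\inf u=-\sup u$ because $u$ is odd. Suppose that \eqref{eq:main} fails. After a dilation and a normalization, the eigenvalue is $1$, and there is a point $p\in\Om$ with $u(p)=\sup|u|=1$. Let $\Gamma$ be given by Proposition \ref{prop:comparison}, and set
\[
z=(\phi-u)^+.
\]
This function is bounded and Lipschitz on $\cl\Om$.

If $x\in\cl\Om\setminus A$, then $\min\{\rho(x),\pi\}=\min\{|x-p|,\pi\}$, since $\rho(x)\le|x-p|$. The barrier \eqref{eq:barrier} gives $z(x)=0$. Hence $z$ is admissible in \eqref{eq:sub}. Subtracting \eqref{eq:weak} with $f=z$, we obtain
\begin{equation}\label{eq:Qz}
Q(z)\le0.
\end{equation}

By Proposition \ref{prop:comparison} and Lemma \ref{lem:strict}, every $x$ satisfies
\begin{equation}\label{eq:sum}
\rho(x)+\rho(\sigma x)\ge\dist(\Gamma,\sigma\Gamma)\ge|p-\sigma p|>\pi.
\end{equation}
Therefore $\phi(x)+\phi(\sigma x)\le0=u(x)+u(\sigma x)$. It follows that $z(x)$ and $z(\sigma x)$ cannot both be positive. Taking $x=p$ in \eqref{eq:sum} gives $\rho(\sigma p)>\pi$, so $\phi=-1$ and $z=0$ near $\sigma p$. Also $z(p)=0$. Lemma \ref{lem:odd} now yields $z\equiv0$, that is,
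\[
u\ge\phi\qquad\text{in }\Om.
\]

Choose $x_0\in(\Gamma\cap\Om)\setminus\{p\}$. Then $x_0\in A$ and $u(x_0)=\phi(x_0)=1$. By \eqref{eq:sub} and \eqref{eq:weak}, the nonnegative function $u-\phi$ satisfies $L(u-\phi)\le-(u-\phi)\le0$ weakly near $x_0$. The strong maximum principle gives $u=\cos\rho$ in a neighborhood of $x_0$. The equation prevents $u$ from being identically $1$ on an open set, so this neighborhood contains a nonempty open set on which $0<\rho<\pi$. There $|\nabla\rho|=1$ almost everywhere. Hence $|\nabla u|^2+u^2=1$ at a point where $|u|<1$, which contradicts \eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
Take the center of symmetry as the origin. Odd functions have mean zero, so an odd second eigenfunction is a lowest odd eigenfunction, and Theorem \ref{thm:main} applies to it. For the remaining assertions we use the argument of Klartag \cite{Klartag} and Barthe and Klartag \cite{BK}. It is valid in every dimension.

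The even and odd parts of an element of $E_2(\m)$ belong to $E_2(\m)$. Suppose that $0\ne g\in E_2(\m)$ is even, and write $\mu=\mu_2(\m)$. By Lemma \ref{lem:bochner}, the functions $\partial_ig$ belong to $H^1(\m)$. They are odd, so \eqref{eq:gap} and \eqref{eq:bochner1} give
\[
\mu\int_\Om|\nabla g|^2\dd\m\le\int_\Om|D^2g|^2\dd\m\le\mu\int_\Om|\nabla g|^2\dd\m-c\int_B|\nabla g|^2\dd\m.
\]
With $c=0$, this shows that each $\partial_ig$ belongs to $E_2(\m)$, and at least one of them is nonzero. Thus an odd second eigenfunction exists in all cases, and a nonzero even one forces $\dim E_2(\m)\ge2$. If $c>0$ is allowed on a disk $B$, then $\nabla g=0$ on $B$. The equation gives $g=0$ on $B$, contrary to unique continuation. Under either additional hypothesis, therefore, all even parts vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conditioned}]
The ground state $\varphi_1$ belongs to $C^2(\Om)\cap C(\cl\Om)$ and vanishes on $\partial\Om$. It is log-concave \cite{BL}, and it inherits the symmetry because the first eigenvalue $\lambda_1$ is simple. Put $V=-2\log\varphi_1$, so that $\dd\m=\varphi_1^2\dd x$. For compactly supported $f\in H^1(\m)$,
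\begin{equation}\label{eq:doob}
\int_\Om\bigl(|\nabla(f\varphi_1)|^2+(W-\lambda_1)f^2\varphi_1^2\bigr)\dd x=\int_\Om|\nabla f|^2\dd\m.
\end{equation}
Such functions are dense in $H^1(\m)$. Indeed, bounded functions are dense, and the cutoffs $\chi_\eps=\min\{1,(\varphi_1/\eps-1)^+\}$ satisfy
\[
\int_\Om|\nabla\chi_\eps|^2\dd\m\le4\int_{\{\eps<\varphi_1<2\eps\}}|\nabla\varphi_1|^2\dd x\longrightarrow0.
\]
Thus $f\mapsto f\varphi_1$ is an isomorphism from $H^1(\m)$ onto $H^1_0(\Om)$, and \eqref{eq:doob} holds for all $f\in H^1(\m)$. In the first case of the corollary, $u=\varphi_2/\varphi_1$ is therefore a second eigenfunction of $\m$. In the second case it is a lowest odd eigenfunction.

On a bounded Lipschitz domain with a bounded potential, every Dirichlet eigenfunction is bounded in absolute value by a multiple of the ground state \cite{BanIU}. Hence $u$ is bounded, and it is Lipschitz by Lemma \ref{lem:bochner}. The second case now follows from Theorem \ref{thm:main}.

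In the first case, note that $V\to\infty$ at $\partial\Om$. For every $\xi\in\R^2$ the function $V-\xi\cdot x$ has an interior minimum, so $\nabla V$ maps $\Om$ onto $\R^2$. By Sard's theorem, $D^2V$ is nonsingular at some point, and by convexity it is positive definite nearby. The second part of Theorem \ref{thm:central} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
Let $\m$ be the marginal of Lebesgue measure on $K$ in the variable $x$. It is a centrally symmetric log-concave measure on $\Om$ by the Brunn--Minkowski inequality. Let $\mu_0$ be the infimum of its Rayleigh quotient over odd functions. Testing with functions of $x$ alone gives $\mu_2(K_\eps)\le\mu_0$.

Neumann eigenfunctions of a bounded convex domain are bounded. Normalize $u_\eps$ so that $u_\eps(x_\eps,\eps y_\eps)=\max|u_\eps|=1$, and set $w_\eps(x,y)=u_\eps(x,\eps y)$. Proposition \ref{prop:gradient} gives
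\[
|\nabla_xw_\eps|\le\sqrt{\mu_0},\qquad|\nabla_yw_\eps|\le\eps\sqrt{\mu_0}\qquad\text{in }K.
\]
Every sequence $\eps\to0$ therefore has a subsequence along which $x_\eps\to x_0\in\cl\Om$ and $w_\eps\to w$ uniformly on $\cl K$. The limit $w$ is odd, Lipschitz and independent of $y$, with $w(x_0)=\sup|w|=1$. Lower semicontinuity gives $\int|\nabla w|^2\dd\m\le\mu_0\int w^2\dd\m$. Thus $w$ is a lowest odd eigenfunction of $\m$, and Theorem \ref{thm:main} shows that $x_0\in\partial\Om$.
\end{proof}

\begin{remark}\label{rem:limits}
Planarity is used in \eqref{eq:Lrho}, where the curve $\Gamma_k$ must have codimension one. In higher dimensions $\Delta\rho_k$ contains the additional positive term $(n-2)/\rho_k$. Some restriction on the dimension is necessary for log-concave measures, in view of \cite{dDP}. Symmetry is used in two ways. It makes the maximum and the minimum equal in modulus, so that the barrier \eqref{eq:barrier} is available at both. It also places $p$ and $\sigma p$ on the same level set of $\delta$, which is what Lemma \ref{lem:separation} requires.
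\end{remark}

\begin{example}\label{ex:hydrogen}
The classical degeneracy of the planar hydrogen atom shows that oddness is needed in the first part of Theorem \ref{thm:central}. Take $\Om=\R^2$ and $V=r=|x|$. Multiplication by $e^{-r/2}$ transforms $-L$ into
\[
-\Delta-\frac1{2r}+\frac14.
\]
The spectrum of this operator below $\frac14$ consists of the eigenvalues $\frac14-\frac1{4(2j+1)^2}$, $j\ge0$. Hence $\mu_2(\m)=\frac29$. The even function
\[
g=\Bigl(1-\frac r3\Bigr)e^{r/3}
\]
belongs to $H^1(\m)$ and satisfies $Lg=-\frac29g$. Since $\partial_rg=-\frac r9e^{r/3}$, it attains its maximum at the origin, so \eqref{eq:main} fails for $g$. Its derivatives $\partial_ig=-\frac19x_ie^{r/3}$ are odd second eigenfunctions, as the proof of Theorem \ref{thm:central} predicts. Here the eigenvalue is multiple, and $V$ is uniformly convex on no disk.
\end{example}

\end{document}
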